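\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Area-minimizing cones of matrices with degenerate spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Plateau problem for the cones of matrices whose ordered
eigenvalues have given multiplicities. Starting from the eigenvalue
density of the degenerate Gaussian ensembles, we show that for complex
and quaternionic Hermitian matrices all these cones are
area-minimizing. For real symmetric matrices we prove that the cone is
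area-minimizing modulo two when there is one multiple eigenvalue, of any
multiplicity and in any position. We also prove this for the
determinantal varieties of codimension two, the family left undecided by
the theorem of Kerckhove and Lawlor.
\end{abstract}

\section{Introduction}

The sets of matrices with multiple eigenvalues have been studied since
von Neumann and Wigner explained the avoidance of level crossings by
their codimension. The volume form of these sets was found by Chen and
Feigin \cite{CF}, and the volume of the real discriminant was computed
in \cite{BKL}. The sets are cones with zero mean curvature (see
\cite{Ko}), so their volume is stationary. It is natural to ask whether
it is the least possible among all surfaces with the same boundary.
Cones with this property are the local models for the singularities of
solutions of the Plateau problem.

The answer is known in some special cases. With two distinct eigenvalues
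one gets, up to a line factor, cones over Grassmannians. These were
treated by Lawlor's method of retractions \cite{La} in the works of
Kerckhove \cite{Ke} and Kanno \cite{Ka}. Complex Hermitian matrices with
one double eigenvalue are calibrated by the dual of the Cartan
three-form (cf.\ Tasaki \cite{Ta}). For real $3\times3$ matrices with a
double eigenvalue one gets the cone over the Veronese surface. It is not
orientable and Lawlor's criterion fails for it. Murdoch \cite{Mu} showed
that it minimizes in a restricted class of surfaces, and a proof that it
minimizes modulo two has been announced by Liu \cite{Liu}.

With three or more distinct eigenvalues the cone over a smooth manifold
is in general replaced by a cone with a hierarchy of singular strata.
The closest result for such cones is due to Kerckhove and Lawlor
\cite{KL}: the real $p\times q$ matrices of rank at most $l$ form an
area-minimizing cone if $p+q-2l\geq4$. Two families are not covered. The
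hypersurfaces $\det A=0$, for $p=q\geq2$, have too large a singular set
to be minimizing. The other family has codimension two, and as far as we
know it has remained open.

In this paper we settle the question for complex and quaternionic
Hermitian matrices of all sizes and all multiplicities (Theorem 1). For
real symmetric matrices we settle it when there is a single multiple
eigenvalue (Theorems 2 and 3). The Veronese cone is the $3\times3$ case
of Theorem 3, and our proof does not use \cite{Liu}. We also show that
the determinantal varieties of codimension two are minimizing (Theorem
4). To our knowledge these statements are new outside the cases listed
above. Real symmetric matrices with several multiple eigenvalues are not
treated here.

Our starting point is the observation of \cite{CF} that an eigenvalue of
multiplicity $m$ behaves as a particle of mass and charge $m$, so that
the volume density is a wave function of a multi-species Calogero--Moser
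system. In Section 3 we use this density to reduce the Plateau problem
to two inequalities $(R_1)$ and $(R_2)$ for a flow of such particles. In
Section 4 we solve them for Hermitian matrices, where the
Calogero--Moser cancellation of three-body terms does most of the work.
In Section 5 we solve them for one real eigenvalue of multiplicity at
least three. In Section 6 we deal with codimension two, replacing the
flow by random linear projections and proving a sharp inequality for
Gaussian quadratic forms.

We mention that the use of a divergence inequality in place of a closed
form follows the sub-calibrations of \cite{DP}. Averaging over
projections is a classical device of integral geometry, applied to
minimal cycles modulo two in \cite{Le}.

\section{Matrices with multiple spectrum}

Let ${\cal H}_N$ be the space of real symmetric ($\beta=1$), complex
Hermitian ($\beta=2$) or quaternionic Hermitian ($\beta=4$) matrices of
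size $N$, with the norm $|A|^2=\mathrm{tr}\,A^2$. The eigenvalues are
ordered as $\lambda_1\geq\ldots\geq\lambda_N$. Fix positive integers
$m=(m_1,\ldots,m_k)$ with sum $N$, and split $\{1,\ldots,N\}$ into
consecutive blocks $I_1,\ldots,I_k$ of these sizes. Put
$$
C_m=\{A\in{\cal H}_N:\ \lambda_a \mbox{ takes a single value } \mu_i
\mbox{ on each block } I_i\}.
$$
Let $M_m\subset C_m$ be the part where $\mu$ lies in the chamber
$\Lambda=\{\mu_1>\ldots>\mu_k\}$. It is a connected manifold, the
product of $\Lambda$ and a flag manifold, of dimension
$d=k+\beta\sum_{i<j}m_im_j$. We write $\mu_{ij}=\mu_i-\mu_j$. By
Proposition 1 and Remark 2 in Section 2 of \cite{CF}, the induced metric
in the eigenvalue directions and the density of the volume form are
\begin{equation}\label{J}
|d\mu|^2=\sum_{i=1}^k m_i\,d\mu_i^2,\qquad
J(\mu)=\prod_{i<j}\mu_{ij}^{\,\beta m_im_j}.
\end{equation}
The case $\beta=4$ is the same, and the version of this computation that
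we need is carried out in Section 3. Lengths and gradients on $\Lambda$
always refer to this metric. The divergence of a vector field $u$ on
$\Lambda$ always means
$$
\dv u=J^{-1}\sum_i\partial_{\mu_i}(Ju_i).
$$

We now say what minimizing means. We use rectifiable chains modulo two
(\cite{Fe}, 4.2.26). Such a $d$-chain is a countably $d$-rectifiable set
of locally finite Hausdorff measure $\vol$, taken up to null sets, and
addition is the symmetric difference. By a {\it compact cycle} we mean a
chain with compact support and zero boundary. A chain $C$ with zero
boundary is {\it area-minimizing modulo two} if adding a compact cycle
never lowers its volume, that is, if
\begin{equation}\label{min}
\vol(Z\cap C)\leq\vol(Z\setminus C)
\quad\mbox{for every compact $d$-cycle } Z.
\end{equation}

The set $C_m$ is closed and semialgebraic. Merging two neighbouring
blocks lowers the dimension by $1+\beta m_im_{i+1}\geq2$. So the
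boundary of $C_m$ is a flat $(d-1)$-chain supported in a set of
dimension at most $d-2$, and it vanishes. Only (\ref{min}) has to be
proved.

For a map $\pi$ we denote by $\Jac\pi$ its $d$-dimensional Jacobian
along the approximate tangent planes of $Z$.

\begin{prop}\label{parity}
Let $Z$ be a compact $d$-cycle, $C$ a closed set and $\Omega$ an open
set in a Euclidean space. Let $\pi$ be a locally Lipschitz map from
$\Omega$ to a connected Riemannian $d$-manifold of infinite volume.
Suppose that the preimages of compact sets are closed in the Euclidean
space, that $\int_{Z\cap\Omega}\Jac\pi<\infty$, and that almost every
point of $C\cap\Omega$ is the only point of $C$ in its fibre. Then
$$
\int_{Z\cap C\cap\Omega}\Jac\pi\leq\int_{(Z\setminus C)\cap\Omega}\Jac\pi .
$$
\end{prop}
{\bf Proof.} The map $\pi$ is proper on the part of the support of $Z$
lying in $\Omega$. Hence the push-forward of $Z\cap\Omega$ is a chain
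without boundary in the target. It consists, up to a null set, of the
points with an odd number of preimages in $Z$. By the constancy theorem
it is either zero or the whole target, and the latter is impossible
because its volume is finite. So almost every fibre contains an even
number of points of $Z$. Almost every fibre meeting $Z\cap C$ meets it
exactly once, and therefore also meets $Z\setminus C$. The area formula
gives the claim. \eop

{\bf Remark 1.} For $\beta=2,4$ the flag manifolds are simply connected,
so $C_m$ can be oriented and is an integral current without boundary.
Reduction modulo two does not increase the mass of a competitor and
preserves that of $C_m$. Thus (\ref{min}) implies that $C_m$ is also
area-minimizing among integral currents.

\section{Retractions}

We now construct maps onto $M_m$ which do not increase $d$-dimensional
volume. For an arbitrary $A\in{\cal H}_N$ let $\mu_i$ be the mean of its
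eigenvalues in the block $I_i$, and write
$$
\lambda_a=\mu_i+y_a\quad(a\in I_i),\qquad \sum_{a\in I_i}y_a=0,\qquad
r^2=\sum_{a=1}^N y_a^2 .
$$
The functions $\mu(A)$ and $r(A)$ are Lipschitz. For $\mu\in\Lambda$ the
product of the differences $(\lambda_a-\lambda_b)^\beta$ over the pairs
$a<b$ from different blocks equals $J(\mu)W(\mu,y)$, where
\begin{equation}\label{W}
W(\mu,y)=\prod_{i<j}\ \prod_{a\in I_i,\,b\in I_j}(1+\xi_{ab})^\beta,
\qquad \xi_{ab}=\frac{y_a-y_b}{\mu_{ij}} .
\end{equation}

Let $G\subset\Lambda\times[0,\infty)$ be a relatively open set
containing $\Lambda\times\{0\}$. Let $u(\mu,r)\in\R^k$ and $f(\mu,r)>0$
be smooth on $G$, with $f(\mu,0)=1$. We impose two conditions at each
point of $G$:
\begin{equation}
\partial_rf+\dv(fu)\geq0, \tag{$R_1$}
\end{equation}
\begin{equation}
1+\xi_{ab}>0\quad\mbox{and}\quad f\sqrt{1+|u|^2}\leq W(\mu,y). \tag{$R_2$}
\end{equation}
The second one is required for all $y$ of norm $r$ with zero sum in each
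block.

\begin{prop}\label{retr}
Suppose that $(R_1)$ and $(R_2)$ hold, and that each solution of
$d\mu/dr=u(\mu,r)$ starting in $\Lambda$ at $r=0$ exists in $G$ for all
$r\geq0$. Then $C_m$ is area-minimizing modulo two.
\end{prop}
{\bf Proof.} Let $\varphi_r(\nu)$ be the solution starting at $\nu$. The
map $(\nu,r)\mapsto(\varphi_r(\nu),r)$ is a diffeomorphism of
$\Lambda\times[0,\infty)$ onto a relatively open subset of $G$. Let
$\Omega$ be the open set of matrices for which $(\mu(A),r(A))$ lies in
this subset. By $(R_2)$, eigenvalues from different blocks are distinct
on $\Omega$, so the spectral projections $E_i(A)$ of the blocks are
smooth there. Define
$$
\pi(A)=\sum_{i=1}^k\nu_iE_i(A),\qquad\mbox{where }\
\varphi_{r(A)}(\nu)=\mu(A).
$$
This map is locally Lipschitz, smooth for $r>0$, and equal to the
identity on $C_m\cap\Omega=M_m$. When $\nu$ ranges over a compact set
and $r\geq0$, the points $(\varphi_r(\nu),r)$ form a closed subset of
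$\R^{k+1}$. So the preimages of compact subsets of $M_m$ are closed in
${\cal H}_N$.

Let us find the singular values of $d\pi$ at a point with $r>0$. As
$\pi$ commutes with conjugations, we may take $A$ diagonal. A variation
of the entry $(a,b)$, where $a\in I_i$, $b\in I_j$ and $i<j$, is an
infinitesimal conjugation. It is therefore multiplied by
$(\nu_i-\nu_j)/(\lambda_a-\lambda_b)$. Each entry has $\beta$ real
components, so together these entries contribute the factor
$J(\nu)/(J(\mu)W)$.

A block diagonal variation does not move the projections $E_i$. It acts
through its orthogonal components $(\delta\mu,\delta r)$ by
$$
\delta\nu=(D\varphi_r)^{-1}(\delta\mu-u\,\delta r),
$$
which contributes the factor $\sqrt{1+|u|^2}/\det D\varphi_r$. The two
kinds of variations are orthogonal, and so are their images. Hence the
product of the $d$ non-zero singular values is
\begin{equation}\label{jac}
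\frac{\sqrt{1+|u|^2}}{\rho\,W},\qquad
\rho=\frac{J(\varphi_r(\nu))\det D\varphi_r(\nu)}{J(\nu)} .
\end{equation}
By Liouville's formula $d\rho/dr=\rho\dv u$ along a solution, so that
$$
\frac{d}{dr}(f\rho)=\rho\,\bigl(\partial_rf+\dv(fu)\bigr)\geq0 .
$$
Thus $1/\rho\leq f$, and by $(R_2)$ the product (\ref{jac}) is at most
one.

For any compact cycle $Z$ we now have $\Jac\pi\leq1$ off $M_m$, and
$\Jac\pi=1$ almost everywhere on $Z\cap M_m$. The cone $M_m$ has
infinite volume, and Proposition \ref{parity} gives (\ref{min}). \eop

To estimate $W$ we will use the following elementary inequality:
\begin{equation}\label{el}
\prod_a(1+\xi_a)\geq1-\sigma^2\qquad\mbox{if}\quad
\sum_a\xi_a=0,\quad\sum_a\xi_a^2=\sigma^2,\quad 0\leq\sigma<1.
\end{equation}
Indeed, $\sum|\xi_a|^l\leq\sigma^l$ for $l\geq2$. Expanding the
logarithms, we see that the product is at least
$(1-\sigma)e^\sigma\geq1-\sigma^2$.

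\section{Hermitian matrices with arbitrary multiplicities}

Let $\beta=2$ or $4$. We move the eigenvalues along the gradient of
$\psi=\beta^{-1}\log J$, which is
$$
v=\nabla\psi,\qquad v_i=\sum_{j\neq i}\frac{m_j}{\mu_{ij}} .
$$
In $|v|^2=\sum m_iv_i^2$ the terms with three distinct indices carry the
symmetric coefficient $m_im_jm_l$. They cancel, because the cyclic sum
of $1/(\mu_{ij}\mu_{il})$ is zero. We get
\begin{equation}\label{cal}
|v|^2=\sum_{i<j}\frac{m_im_j(m_i+m_j)}{\mu_{ij}^2},\qquad
\dv v=\beta|v|^2-\sum_{i<j}\frac{m_i+m_j}{\mu_{ij}^2}.
\end{equation}
We also have $|v|^2=\sum_{i<j}m_im_j(v_i-v_j)/\mu_{ij}$. By the
Cauchy--Schwarz inequality, the derivative of $|v|^2$ along $v$
satisfies
\begin{equation}\label{lyap}
\partial_v|v|^2=2\,\mathrm{Hess}\,\psi(v,v)
=-2\sum_{i<j}m_im_j\frac{(v_i-v_j)^2}{\mu_{ij}^2}\leq-\frac{2|v|^4}{N^2}.
\end{equation}

Introduce the variables
$$
s_{ij}=\frac{m_im_j(m_i+m_j)\,r^2}{12\,\mu_{ij}^2},\qquad
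s=\sum_{i<j}s_{ij}=\frac{r^2|v|^2}{12},\qquad
\tilde s=\sum_{i<j,\ m_im_j\geq2}s_{ij}\leq s,
$$
and take $G=\{s<1\}$. From (\ref{cal}),
\begin{equation}\label{divv}
r^2\dv v=12\sum_{i<j}\Bigl(\beta-\frac1{m_im_j}\Bigr)s_{ij}
\geq12(\beta-1)s+6\tilde s .
\end{equation}

\begin{prop}\label{Wb}
On $G$ all the factors $1+\xi_{ab}$ are positive, and
$W\geq(1-\tilde s)^\beta$.
\end{prop}
{\bf Proof.} A pair of blocks of size one contributes the factor 1. For
any other pair it is enough to show that the factors are positive and
that $\prod_{a\in I_i,b\in I_j}(1+\xi_{ab})\geq1-s_{ij}$. By scaling we
may assume $\mu_{ij}=1$. Put $r_i^2=\sum_{a\in I_i}y_a^2$, which is zero
if $m_i=1$. Then
$$
\sum\xi_{ab}=0,\qquad\sum\xi_{ab}^2=m_jr_i^2+m_ir_j^2 .
$$
The last sum is at most $s_{ij}$ unless the sizes of the two blocks are
$\{2,1\}$, $\{2,2\}$ or $\{2,3\}$. Outside these cases (\ref{el})
applies.

For $\{2,1\}$ and $\{2,2\}$ the numbers $\xi_{ab}$ come in opposite
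pairs, and $\frac12\sum\xi_{ab}^2\leq s_{ij}<1$. So the factors are
positive and their product is at least $1-s_{ij}$.

For $\{2,3\}$ we have $s_{ij}=5r^2/2<1$. The numbers $\xi_{ab}$ have the
form $\pm\epsilon+\eta_b$, where $\epsilon\geq0$, $\sum\eta_b=0$,
$\sum\eta_b^2=\sigma^2$ and $2\epsilon^2+\sigma^2\leq r^2$. In
particular $(\epsilon+\sigma)^2\leq3r^2/2<1$. Applying (\ref{el}) for
each sign, we bound the product from below by
$$
\prod_\pm(1\pm\epsilon)\bigl((1\pm\epsilon)^2-\sigma^2\bigr)
\geq(1-\epsilon^2)^3-2\sigma^2\geq1-2r^2\geq 1-s_{ij}.
$$
\eop

We look for $u$ in the form $u=\kappa rv/f$, where $\kappa$ is a
positive decreasing function of $s$. Then $\partial_v\kappa\geq0$ by
(\ref{lyap}). In view of (\ref{divv}) and Proposition \ref{Wb},
conditions $(R_1)$ and $(R_2)$ follow from
\begin{equation}\label{two}
r\partial_rf+\kappa\bigl(12(\beta-1)s+6\tilde s\bigr)\geq0,\qquad
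f^2+12s\kappa^2\leq(1-\tilde s)^{2\beta}.
\end{equation}

For $\beta=2$ we take
$$
f=(1-s)^4(1-\tilde s)^2,\qquad\kappa=\tfrac23(1-s)^3 .
$$
Since $r\partial_rs=2s$ and $r\partial_r\tilde s=2\tilde s$, we have
$r\partial_rf\geq-(8s+4\tilde s)(1-s)^3$, which is the first inequality
in (\ref{two}). With $\tau=1-s\leq1-\tilde s$,
$$
f^2+12s\kappa^2\leq(1-\tilde s)^4\Bigl(\tau^8+\tfrac{16}3(1-\tau)\tau^2\Bigr).
$$
The last bracket is at most one provided that
$1+\tau+\ldots+\tau^7\geq\frac{16}3\tau^2$. This holds, because the
inequality of the means gives
$$
\tau+\tau^2+\tau^3\geq3\tau^2,\qquad
1+\tau^4+\tau^5\geq3\cdot\tfrac13+2\tau^5\geq5\cdot27^{-1/5}\tau^2
\geq\tfrac52\tau^2 .
$$

For $\beta=4$ we take $f=(1-s)^5$ and $\kappa=\frac5{18}(1-s)^4$. Then
$r\partial_rf+36s\kappa=0$ and
$$
f^2+12s\kappa^2=(1-s)^8\Bigl((1-s)^2+\tfrac{25}{27}s\Bigr)\leq(1-\tilde s)^8 .
$$

It remains to check that the solutions stay in $G$. In both cases
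$\kappa/f\geq1/(4(1-s))$, so by (\ref{lyap}) we have along a solution
$$
r\frac{ds}{dr}\leq2s-\frac{6s^2}{N^2(1-s)} .
$$
The right side is negative near $s=1$. Hence $s$ stays below a constant
smaller than one, and $|u|$ is bounded. Also $|v|$ does not increase, so
by (\ref{cal}) the gaps $\mu_{ij}$ stay away from zero. The solution
therefore exists in $G$ for all $r$. Proposition \ref{retr} and Remark 1
now give our first result.

\begin{theorem}
For complex and quaternionic Hermitian matrices of any size, and for any
multiplicities $m$, the cone $C_m$ is area-minimizing, both modulo two
and as an integral current.
\end{theorem}

\section{Real matrices with one multiple eigenvalue}

For $\beta=1$ a pair of simple eigenvalues contributes nothing to
(\ref{divv}), and a different flow is needed. Let there be one
eigenvalue $t$ of multiplicity $K\geq3$, in any position, and $n=N-K$
simple eigenvalues $x_1,\ldots,x_n$. Then (\ref{J}) becomes
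$$
|d\mu|^2=K\,dt^2+\sum_j dx_j^2,\qquad
J=\prod_{j<l}|x_j-x_l|\prod_j|x_j-t|^K .
$$
Put
$$
c=\frac1K,\qquad w_j=\frac r{x_j-t},\qquad p_l=\sum_jw_j^l,
$$
and let $G$ be the set where all $|w_j|<1$. We define the components of
$u$ by
\begin{equation}\label{u}
u_t=-cp_1,\qquad u_j=w_j-cp_1w_j^2 .
\end{equation}
Without the terms containing $p_1$, the solutions would be the
hyperbolas $(x_j-t)^2-r^2=\mathrm{const}$, as in the slicing of
\cite{KL}. The drift of $t$ makes up for the loss in the Vandermonde
factor, and the last term keeps the $x_j$ away from $t$.

Let $D=\partial_r+\partial_u$ be the derivative along the solutions. We
find $D(x_j-t)=w_j+cp_1(1-w_j^2)$, and hence
\begin{equation}\label{Dw}
rDw_j=w_j(1-w_j^2)(1-cp_1w_j).
\end{equation}
This is an autonomous system in the variable $\log r$. All the $w_j$
satisfy the same scalar equation, for which $0$ and $\pm1$ are
stationary. For small $r>0$ they are distinct, non-zero and lie in
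$(-1,1)$. By uniqueness they keep these properties, and they exist for
all $r>0$. We recover $t$ by integrating the bounded function $u_t$, and
then $x_j=t+r/w_j$. So the solutions exist in $G$ for all $r$.

Next we compute the divergence. Using
$r\partial_tw_j=-r\partial_{x_j}w_j=w_j^2$ and
$r(w_j-w_l)/(x_j-x_l)=-w_jw_l$, we obtain
\begin{align*}
r\Bigl(\partial_tu_t+\sum_j\partial_{x_j}u_j\Bigr)
&=-(1+c)p_2+2cp_1p_3+cp_4,\\
rK\sum_j\frac{u_j-u_t}{x_j-t}&=Kp_2+p_1^2-p_1p_3,\\
r\sum_{j<l}\frac{u_j-u_l}{x_j-x_l}
&=\tfrac12(p_2-p_1^2)+cp_1(p_1p_2-p_3).
\end{align*}
With $2b=K-\frac12-c$ the sum of these is
\begin{equation}\label{divu}
r\dv u=2bp_2+\tfrac12p_1^2+(c-1)p_1p_3+c(p_4+p_1^2p_2).
\end{equation}
We take
$$
f=e^{-cp_1^2/2}\prod_j(1-w_j^2)^b .
$$
Equation (\ref{Dw}) gives
$$
rD\log f=-2b(p_2-cp_1p_3)-c(p_1^2-p_1p_3)+c^2p_1^2(p_2-p_4).
$$
Adding (\ref{divu}) and using $2bc=1-c/2-c^2$, we arrive at
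\begin{align*}
r(D\log f+\dv u)={}&(\tfrac12-c)p_1^2+c^2p_1^2(p_2-p_4)\\
&+c\Bigl(p_4+p_1^2p_2+(\tfrac32-c)p_1p_3\Bigr).
\end{align*}
All three terms are non-negative, because $p_2\geq p_4$ on $G$ and
\begin{equation}\label{sq}
p_4+p_1^2p_2\pm2p_1p_3=\sum_jw_j^2(w_j\pm p_1)^2\geq0 .
\end{equation}
This proves $(R_1)$.

We turn to $(R_2)$. By (\ref{sq}) again,
\begin{align*}
1+|u|^2&=1+cp_1^2+p_2-2cp_1p_3+c^2p_1^2p_4\\
&\leq(1+cp_1^2)(1+p_2+cp_4)\leq e^{cp_1^2}\prod_j(1-w_j^2)^{-1}.
\end{align*}
Thus $f\sqrt{1+|u|^2}\leq\prod_j(1-w_j^2)^{b-1/2}$. On the other hand
$W=\prod_j\prod_{a=1}^K(1-\eta_aw_j)$, where $y=r\eta$ on the multiple
block, $\sum\eta_a=0$ and $\sum\eta_a^2=1$. These factors are positive
on $G$, and it suffices to show that
\begin{equation}\label{one}
(1-w^2)^{b-1/2}\leq\prod_{a=1}^K(1-\eta_aw),\qquad|w|<1 .
\end{equation}
For $K\geq4$ we have $b-\frac12\geq\frac98$, and (\ref{one}) follows
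from (\ref{el}). For $K=3$ we have $b-\frac12=\frac7{12}$ and
$|\eta_1\eta_2\eta_3|\leq1/\sqrt{54}$, so that
$$
(1-w^2)^{7/12}\leq1-\frac7{12}w^2-\frac{35}{288}w^4,\qquad
\prod_a(1-\eta_aw)\geq1-\frac{w^2}2-\frac{|w|^3}{\sqrt{54}} .
$$
The quadratic $\frac1{12}-|w|/\sqrt{54}+\frac{35}{288}w^2$ is positive,
since $\frac1{54}<\frac{35}{864}$. This proves (\ref{one}), and
Proposition \ref{retr} yields the following.

\begin{theorem}
Let $K\geq3$ and $1\leq l\leq N-K+1$. The cone of real symmetric
$N\times N$ matrices with $\lambda_l=\ldots=\lambda_{l+K-1}$ is
area-minimizing modulo two.
\end{theorem}

{\bf Remark 2.} For $K=2$ the exponent in (\ref{one}) is zero and the
inequality is false. This agrees with the failure of Lawlor's criterion
for the Veronese cone.

\section{Cones of codimension two}

For a real double eigenvalue we use a family of maps which do not
increase volume on average. Let $C$ be a closed semialgebraic set of
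codimension two in a Euclidean space, and let $M\subset C$ be a smooth
part of full measure. Let $B_1,B_2$ be random vectors which almost
surely span a plane $\Pi$. For orthonormal $X,Y$ put
$$
\Phi(X,Y)=\E\,\bigl|\langle X,B_1\rangle\langle Y,B_2\rangle
-\langle X,B_2\rangle\langle Y,B_1\rangle\bigr| .
$$

\begin{prop}\label{avg}
Suppose that for each $A\in M$ the plane $A+\Pi$ almost surely meets $C$
only at $A$. Suppose also that $\Phi$ has a finite positive maximum,
attained on every normal plane of $M$. Then $C$ satisfies (\ref{min}).
\end{prop}
{\bf Proof.} By Fubini's theorem, for almost every $\Pi$ Proposition
\ref{parity} applies to the orthogonal projection onto $\Pi^\perp$. On a
tangent plane with orthonormal normals $X,Y$ its Jacobian is
$|\langle X\wedge Y,B_1\wedge B_2\rangle|/|B_1\wedge B_2|$. Multiplying
by $|B_1\wedge B_2|$ and averaging, we get
$\int_{Z\cap C}\Phi\leq\int_{Z\setminus C}\Phi$, where $\Phi$ is
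evaluated on the normal planes of $Z$. Almost everywhere on $Z\cap C$
these are normal planes of $M$, and (\ref{min}) follows. \eop

Let $C=\{\lambda_l=\lambda_{l+1}\}$ in the real symmetric matrices, with
$M=M_m$ as before. The normal plane at $A\in M$ consists of the
traceless symmetric matrices supported on the two-dimensional eigenspace
of $A$. Let $z=g+ih\in{\mathbb C}^N$ have independent standard complex
Gaussian coordinates, $\E|z_a|^2=1$. We take
$$
B_1=\re zz^T=gg^T-hh^T,\qquad B_2=\im zz^T=gh^T+hg^T .
$$
In terms of the quadratic forms $q_X=z^TXz$ we have
$\Phi(X,Y)=\E|\im(\bar q_Xq_Y)|$.

Let us check the first hypothesis of Proposition \ref{avg}. Let $A\in M$
have the double eigenvalue $t$, and suppose that $A+B\in C$ with
$B\in\Pi$. The matrix $B$ is a difference of two non-negative matrices
of rank at most one. So by interlacing
$$
\lambda_{l+1}(A+B)\leq\lambda_l(A)=t=\lambda_{l+1}(A)\leq\lambda_l(A+B),
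$$
and $t$ is a multiple eigenvalue of $A+B$ as well. Let $V$ be the span
of $g$ and $h$. The compression of $A-t$ to $V^\perp$ is almost surely
invertible, since its degeneracy is an algebraic condition on $V$ which
fails for $V=\ker(A-t)$. The matrix $B$ is supported on $V$, so the
$2\times2$ Schur complements of this compression in $A-t$ and in $A+B-t$
differ by $B|_V$. Both complements vanish, as both matrices have nullity
at least two. Hence $B=0$.

The second hypothesis is the following inequality, whose constant does
not depend on $N$.

\begin{prop}\label{gauss}
For orthonormal real symmetric matrices $X,Y$ we have
$$
\E\,|\im(\bar q_Xq_Y)|\leq\tfrac32 .
$$
Equality holds if $X$ and $Y$ are traceless and supported on a common
two-dimensional subspace.
\end{prop}
{\bf Proof.} Put $X_\theta=X\cos\theta+Y\sin\theta$ and
$Y_\theta=-X\sin\theta+Y\cos\theta$. The number
$\delta=\im(\bar q_{X_\theta}q_{Y_\theta})$ does not depend on $\theta$.
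The function $|q_{X_\theta}|^2$ is a quadratic form in
$(\cos\theta,\sin\theta)$ with determinant $\delta^2$, so for
$\delta\neq0$ the mean of its reciprocal is $1/|\delta|$. Therefore,
almost surely,
$$
|\delta|=\frac1{2\pi}\int_0^{2\pi}\frac{\delta^2\,d\theta}{|q_{X_\theta}|^2}
=\frac1{4\pi}\int_0^{2\pi}\Bigl(|q_{Y_\theta}|^2
-\re\frac{q_{Y_\theta}^2\bar q_{X_\theta}}{q_{X_\theta}}\Bigr)d\theta .
$$
As $\E|q_Y|^2=2|Y|^2$, it is enough to show that
\begin{equation}\label{key}
\re\E\bigl(q_Y^2\,\bar q_X/q_X\bigr)\geq-|Y|^2
\end{equation}
for all real symmetric $Y$ and $X\neq0$.

By orthogonal invariance we may take
$X=\mathrm{diag}(x_1,\ldots,x_N)$. Then $q_X$ is unchanged by the sign
changes $z_a\mapsto-z_a$. Averaging over them we get
\begin{equation}\label{T}
\E\bigl(q_Y^2\,\bar q_X/q_X\bigr)
=\sum_{a,b}Y_{aa}Y_{bb}T_{ab}+4\sum_{a<b}Y_{ab}^2T_{ab},\qquad
T_{ab}=\E\bigl(z_a^2z_b^2\,\bar q_X/q_X\bigr).
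\end{equation}

The variable $z_a^2$ has the same law as $\sqrt2\,\gamma_a\zeta_a$,
where $\gamma_a$ and $\zeta_a$ are independent standard real and complex
Gaussians. Indeed, both laws are rotation invariant, and their absolute
moments of order $2j$ are $(2j)!=2^j(2j-1)!!\,j!$, which determine the
law. Use this representation and condition on all the $\gamma_a$. The
$z_a^2$ become independent circular Gaussians with variances
$2\gamma_a^2$, and $q_X=\sum x_az_a^2$ has variance $2S$, where
$S=\sum x_a^2\gamma_a^2$. The differences $z_a^2-x_a\gamma_a^2q_X/S$
form a centred circular Gaussian vector independent of $q_X$, so they
and their pairwise products have mean zero. It follows that
$$
T_{ab}=2x_ax_b\,\E\frac{\gamma_a^2\gamma_b^2}{S}
$$
for all $a,b$. The first sum in (\ref{T}) is thus
$2\,\E\bigl((\sum_aY_{aa}x_a\gamma_a^2)^2/S\bigr)\geq0$. For $a\neq b$
and $x_ax_b\neq0$, integration in polar coordinates gives
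$$
|T_{ab}|\leq2|x_ax_b|\,
\E\frac{\gamma_a^2\gamma_b^2}{x_a^2\gamma_a^2+x_b^2\gamma_b^2}
=\frac{2|x_ax_b|}{(|x_a|+|x_b|)^2}\leq\frac12 .
$$
So the second term in (\ref{T}) is at least
$-2\sum_{a<b}Y_{ab}^2\geq-|Y|^2$, which proves (\ref{key}).

Now let $X,Y$ be traceless and supported on a common two-dimensional
subspace. For each $\theta$ there is a basis in which
$X_\theta=\mathrm{diag}(1,-1,0,\ldots,0)/\sqrt2$ and $Y_\theta$ has only
the entries $(1,2)$ and $(2,1)$. Then $T_{12}=-\frac12$, and (\ref{key})
is an equality. \eop

Combining Propositions \ref{avg} and \ref{gauss}, we obtain the case
missing from Theorem 2.

\begin{theorem}
For all $1\leq l<N$ the cone of real symmetric $N\times N$ matrices with
$\lambda_l=\lambda_{l+1}$ is area-minimizing modulo two.
\end{theorem}

The same averaging applies to a vanishing singular value, and here the
Gaussian inequality is much simpler.

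\begin{theorem}
For every $n$ the cone of real $n\times(n+1)$ matrices of rank less than
$n$ is area-minimizing modulo two.
\end{theorem}
{\bf Proof.} Let $C$ be this cone and $M$ its part of rank $n-1$. The
set $C\setminus M$ is empty or has codimension four in $C$, so $C$ has
no boundary. Take independent standard Gaussian vectors $\gamma\in\R^n$
and $g,h\in\R^{n+1}$, and put $B_1=\gamma g^T$, $B_2=\gamma h^T$.

Let $A\in M$ have row space $L$, and let $e$ be a unit vector with
$e^TA=0$. Almost surely $e^T\gamma\neq0$ and the span of $g,h$ is
complementary to $L$. Let $w$ lie in this span. The combinations of the
rows of $A+\gamma w^T$ with coefficient vectors orthogonal to $\gamma$
fill $L$, and the combination with coefficient vector $e$ is
$(e^T\gamma)w^T$. So the rank is $n$ unless $w=0$. This is the first
hypothesis of Proposition \ref{avg}.

A $2\times2$ matrix of standard Gaussians has mean absolute determinant
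one. Averaging first over $g$ and $h$, we find for orthonormal $X,Y$
$$
\Phi(X,Y)=\E\,|X^T\gamma\wedge Y^T\gamma|
\leq\bigl(\E|X^T\gamma|^2\;\E|Y^T\gamma|^2\bigr)^{1/2}=1 .
$$
The normal plane at $A$ consists of the matrices $ew^T$ with $w\perp L$,
and on it $\Phi=\E(e^T\gamma)^2=1$. Proposition \ref{avg} completes the
proof. \eop

{\bf Remark 3.} Theorem 4 is the case $p+q-2l=3$ in the notation of the
Introduction. Together with \cite{KL} it shows that every real
determinantal variety of codimension at least two is area-minimizing.

\end{document}
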